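# Total tardiness on two identical machines is strongly NP-hard, even for jobs of almost equal length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider non-preemptively scheduling $n$ jobs with due dates on a fixed number $m$ of identical machines so as to minimize the total tardiness. Lawler (1977) solved the case $m=1$ in pseudo-polynomial time. For $m\ge2$, the problem has been known to be NP-hard since the same year, but only in the weak sense. We prove that it is strongly NP-hard for every $m\ge2$, even if all processing times are within a factor $1+n^{-c}$ of each other, for any constant $c$. Thus, Lawler's result does not extend to two machines unless P = NP. On the positive side, for total processing time $P$, we decide whether total tardiness at most $K$ is achievable in $2^{O((mK)^{1/3})}\cdot P^{O(m)}$ time, and we compute $(1+\varepsilon)$-approximations in $P^{O(m\log P/\varepsilon)}$ time.

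**Keywords** parallel machines · due dates · unary NP-hardness · pseudo-polynomial time · dynamic programming

## 1 Introduction

Total tardiness is one of the classical objectives of machine scheduling (Emmons 1969; Lawler 1977; Koulamas 1994). For a fixed number $m$ of identical machines, the problem is denoted $Pm\|\sum T_j$ (Graham et al 1979). We work with the following decision problem.

> **$m$-Machine Total Tardiness**
>
> *Input:* Jobs $1,\dots,n$ with integer processing times $p_j\ge1$ and integer due dates $d_j\ge0$, and a threshold $K\in\mathbb N$.
>
> *Question:* Can the jobs be run without preemption on $m$ identical machines, available from time 0, so that their completion times $C_j$ satisfy $\sum_j\max\{0,C_j-d_j\}\le K$?

The *tardiness* of job $j$ is $T_j:=\max\{0,C_j-d_j\}$. Two further quantities describe an instance.

**Total processing time.** Let $P:=\sum_jp_j$. We may assume $d_j\le P$ and $K\le nP$. Hence, an algorithm is pseudo-polynomial if its running time is polynomial in $P$.

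**Spread.** The *spread* is $\max_jp_j/\min_jp_j$. Instances of spread 1 are solved in polynomial time by starting the jobs in order of their due dates.

Lawler (1977) gave an $O(n^4P)$-time algorithm for one machine, and Du and Leung (1990) proved this case NP-hard. For $m\ge2$, NP-hardness follows from Partition (Lenstra et al 1977), which does not rule out a pseudo-polynomial algorithm. To our knowledge, total tardiness is the only one of the eight standard objectives in Table 1 for which the existence of such an algorithm has remained open. We settle this question.

**Table 1.** The standard objectives on a fixed number $m\ge2$ of identical machines, without side constraints.

| Objective | Complexity | Reference |
|---|---|---|
| $\sum C_j$ | polynomial | Conway et al (1967) |
| $C_{\max}$, $L_{\max}$, $\sum w_jC_j$, $\sum U_j$, $\sum w_jU_j$ | NP-hard, pseudo-polynomial | Rothkopf (1966), Lawler and Moore (1969), Lenstra et al (1977) |
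| $\sum w_jT_j$ | strongly NP-hard, also for $m=1$ | Lawler (1977), Lenstra et al (1977) |
| $\sum T_j$ | **strongly NP-hard** | Theorem 3.1 |

**Related work.** The pseudo-polynomial algorithms in Table 1 rely on one job order that is optimal on every machine. Lower bounds on their running times were studied by Jansen and Kahler (2022) and by Bringmann et al (2026). Total tardiness has no such order, and Lawler's algorithm instead splits the instance recursively at its longest job.

On one machine, strong NP-hardness is known once earliness is also charged (Wan and Yuan 2013) or jobs have hard deadlines in addition to their due dates (Chen and Yuan 2019; see also Yuan 2017). On the approximation side, the one-machine problem has an FPTAS (Lawler 1982), and general cost functions on one machine admit a quasi-polynomial scheme (Antoniadis et al 2017). Mnich and van Bevern (2018) survey parameterized results.

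Our starting point is work of van Bevern et al (2017) on jobs with time windows. Their reduction from Bin Packing adds a large number $B$ to all processing times and creates the jobs in rounds of $m$. Each machine must take one job per round, and its delay against the multiples of $B$ records the content of one bin. Their algorithms first bound how many jobs are relevant at any one time in a yes-instance and then apply dynamic programming.

**Our contributions.** In Section 3, we prove strong NP-hardness for every $m\ge2$ and spread arbitrarily close to 1. We use the rounds of van Bevern et al (2017), but the delay of a machine now records a system of linear equations instead of a bin. Together with the convexity of the objective, four equations suffice to simulate any number of bins on two machines.

The other two sections show limits of this hardness. In Section 4, we give an exact algorithm that is pseudo-polynomial whenever $K\in O(\log^3P)$. In Section 5, we give an approximation scheme that runs in quasi-polynomial time when $P$ is polynomial in $n$.

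## 2 Preliminaries

**Basic notation.** We write $[a]:=\{1,\dots,a\}$ and $\tau(x):=x(x+1)/2$. Removing idle time never increases tardiness, so all our schedules are without idle time. The *position* $\pi_j$ of job $j$ is $r$ if $j$ is the $r$-th job on its machine. In running times, we assume $P\ge2$.

**Computational complexity.** A problem is *strongly NP-hard* if it stays NP-hard on instances whose numbers are polynomially bounded in the input length. Such a problem has no pseudo-polynomial algorithm unless P = NP (Garey and Johnson 1979).

**Prefix sums.** We need the shortest-processing-time rule (Smith 1956) in a counting form.

**Lemma 2.1.** *Let $y_1,\dots,y_\ell\in\mathbb N$ and $N_v:=|\{j\mid y_j\ge v\}|$. Then*
$$\sum_{j=1}^{\ell}(y_1+\dots+y_j)\ \ge\ \sum_{v\ge1}\tau(N_v),$$
*with equality if $y_1\le\dots\le y_\ell$.*

*Proof.* The left-hand side equals $\sum_{v\ge1}\sum_{j:\,y_j\ge v}(\ell-j+1)$. The inner sum has $N_v$ distinct positive integer terms. If the sequence is non-decreasing, these terms are $1,\dots,N_v$. ∎

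**Plans.** A *plan* gives each job $j$ a machine and an integer deadline $\delta_j\ge d_j$. Its *cost* is $\sum_j(\delta_j-d_j)$. It is *feasible* if, for each machine and each $t\ge0$, the jobs on this machine with $\delta_j\le t$ have total processing time at most $t$. The next lemma restates the rule of Jackson (1955).

**Lemma 2.2.** *For every schedule, setting $\delta_j:=\max\{d_j,C_j\}$ gives a feasible plan of cost $\sum_jT_j$. Conversely, every feasible plan yields a schedule whose total tardiness is at most the cost of the plan.*

*Proof.* In the first statement, all jobs with $\delta_j\le t$ are complete at time $t$, and $\delta_j-d_j=T_j$. For the converse, run the jobs of each machine in order of their deadlines. Feasibility gives $C_j\le\delta_j$. ∎

## 3 A strong hardness result

This section is devoted to our main result.

**Theorem 3.1.** *For all fixed integers $m\ge2$ and $c\ge1$, $m$-Machine Total Tardiness is strongly NP-hard, even on instances with $n$ jobs and spread at most $1+n^{-c}$.*

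In particular, the theorem covers every constant bound $\lambda>1$ on the spread.

A reduction with one machine per bin, like that of van Bevern et al (2017), cannot give Theorem 3.1, since packing into a fixed number of bins takes only pseudo-polynomial time. We therefore place all bins on one machine. We reduce from the following strongly NP-hard problem (Garey and Johnson 1979).

> **3-Partition**
>
> *Input:* Integers $k,V\ge1$ and $s:=3k$ items of sizes $a_1,\dots,a_s\in[V]$ with $\sum_ia_i=kV$.
>
> *Question:* Can the items be partitioned into $k$ triples, each of total size $V$?

The idea is as follows. For each item $i$ and each $r\in[s]$, we create a *copy* $(i,r)$. Machine 1 is meant to run one copy in each position $r\in[s]$, with positions $3b-2$, $3b-1$, and $3b$ forming bin $b$. All other copies are meant to run late on machine 2. The difficulty is to make machine 1 use each item size exactly as often as it occurs in the input.

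By Lemma 2.1, the cost of machine 2 is a convex quadratic function of the numbers of copies of each size. If we can fix the linear part of this function, then every deviation from the intended numbers increases the cost. To this end, we append many rounds of *guard* jobs, which prescribe the load of each machine exactly. We then write linear equations into the digits of the processing times, as in the classical reduction to Knapsack (Karp 1972). Two equations fix the linear part of the cost. A third keeps each job on machine 1 in its intended position, and a fourth makes the capacity constraints of all bins tight.

**Construction 3.2.** Take an instance of 3-Partition. Let $h:=s^2$ and, for $v\in[V]$ and $i,r\in[s]$, let
$$u_v:=|\{i\in[s]\mid a_i\ge v\}|,\qquad g_i:=\sum_{v=1}^{a_i}u_v,\qquad b_r:=\lceil r/3\rceil .$$
Each job $j$ is specified by three non-negative integers: its *round* $\rho_j$, its *surplus* $q_j$, and its *allowance* $e_j$. It has
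$$p_j:=B+q_j\qquad\text{and}\qquad d_j:=\rho_jB+e_j .$$
Surpluses are written with four *digits*,
$$\langle x_3,x_2,x_1,x_0\rangle:=x_3Q+x_2W^2+x_1W+x_0 .$$
The numbers $W$, $Q$, and $B$ are fixed below. We first create the following $mh$ *ordinary* jobs.

| Jobs | Round | Surplus | Allowance |
|---|---|---|---|
| a *copy* $(i,r)$ for all $i,r\in[s]$ | $r$ | $\langle a_i,\ g_i,\ b_ra_i,\ r\rangle$ | $b_rVQ+W^3$ |
| a *spacer* for each $r\in\{s+1,\dots,h\}$ | $r$ | $\langle0,0,0,r\rangle$ | $kVQ+W^3$ |
| $s+(m-2)h$ *blanks* | $0$ | $\langle0,0,0,0\rangle$ | $0$ |

Let $W$ be one more than the sum of the three lower digits of all ordinary jobs, and let $Q:=(h+2)W^3$. Define the *targets*
$$D_1:=\Bigl\langle kV,\ \sum_{i=1}^sg_i,\ V\tau(k),\ \tau(h)\Bigr\rangle,\qquad D_2:=\sum_{j\text{ ordinary}}q_j-D_1,$$
and $D_\mu:=0$ for $3\le\mu\le m$. Further, let
$$F:=\sum_{v=1}^V\tau\bigl((s-1)u_v\bigr),\qquad E:=(s-1)\sum_{r=1}^s\bigl(b_rVQ+W^3\bigr),$$
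$$G:=1+FQ+hW^3+\sum_{j\text{ ordinary}}e_j,\qquad R:=h+G .$$
For each $r\in\{h+1,\dots,R\}$ and each $\mu\in[m]$, create a *guard* with round $r$, surplus $0$, and allowance $D_\mu$. There are now $n=mR$ jobs. With sums ranging over all jobs, set
$$B:=n^c\Bigl(G+\sum_j(q_j+e_j)\Bigr),\qquad K_0:=m\tau(R)-\sum_j\rho_j,$$
$$K:=K_0B+FQ+hW^3-E .$$
The output consists of these jobs and the threshold $K$. ∎

**Remark 3.3.** The copies combine every item size with every round in $[s]$, so processing times and due dates are ordered differently. This cannot be avoided unless P = NP. If the two orders agree, then their common order is optimal on every machine (Emmons 1969), and the dynamic program of Lawler and Moore (1969) applies.

We first check the numbers in the construction.

**Lemma 3.4.** *For fixed $m$ and $c$, the following holds.*

1. *Construction 3.2 outputs a valid instance of spread at most $1+n^{-c}$.*
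2. *Its running time and all numbers it produces are polynomially bounded in $s+V$.*
3. *For any set of ordinary jobs, the three lower digits contribute less than $W^3$ to its total surplus. This total is $D_1$ if and only if each of the four digit sums equals the corresponding digit of $D_1$.*

*Proof.* Each digit of $D_1$ is at most the sum of the same digit over all ordinary jobs. Indeed, the first three of these sums are $skV$, $s\sum_ig_i$, and $3kV\tau(k)$, and the last is at least $\tau(h)$. Hence, $D_2\ge0$, and the three lower digits of $D_1$ are smaller than $W$.

(1) We have $K_0=(m-1)\tau(h)-(s-1)\tau(s)\ge1$ and $B\ge E$, so $K\ge0$. All processing times lie between $B$ and $B+B/n^c$.

(2) The numbers $h$ and $W$ are polynomially bounded in $s+V$. The remaining numbers, including $n$, are obtained in a constant number of steps. Each step produces values that are polynomially bounded in the previous ones.

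(3) Over any set of ordinary jobs, each lower digit sums to at most $W-1$. Together, they contribute at most $W^3-1<Q$. A number has at most one representation $\langle x_3,x_2,x_1,x_0\rangle$ with $0\le x_0,x_1,x_2<W$. ∎

In a given schedule, let the *offset* $o_j$ be the total surplus of $j$ and the jobs before it on its machine. Then $C_j=\pi_jB+o_j$, and so
$$C_j-d_j=(\pi_j-\rho_j)B+o_j-e_j. \tag{3.1}$$
The next lemma shows that the guards dictate the load of every machine.

**Lemma 3.5.** *In every schedule of total tardiness at most $K$,*

1. *each machine runs $R$ jobs, and $\pi_j\ge\rho_j$ for every job $j$,*
2. *each guard $j$ has $\pi_j=\rho_j$, and the ordinary jobs fill the first $h$ positions of all machines, and*
3. *the machines can be numbered so that the jobs on machine $\mu$ have total surplus $D_\mu$.*

*Proof.* (1) By (3.1) and $T_j\ge0$, each job satisfies
$$T_j\ge B\max\{0,\pi_j-\rho_j\}-e_j .$$
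The choice of $B$ gives $K+\sum_je_j<(K_0+1)B$. Thus, $\sum_j\max\{0,\pi_j-\rho_j\}\le K_0$. If machine $\mu$ runs $n_\mu$ jobs, then
$$K_0\ \ge\ \sum_j\max\{0,\pi_j-\rho_j\}\ \ge\ \sum_{\mu=1}^m\tau(n_\mu)-\sum_j\rho_j\ \ge\ m\tau(R)-\sum_j\rho_j=K_0 ,$$
where the last inequality uses $\sum_\mu n_\mu=mR$ and the convexity of $\tau$. So equality holds throughout. Equality in the second inequality means $\pi_j\ge\rho_j$ for all $j$. Equality in the third means $n_\mu=R$ for all $\mu$, as $\tau$ is strictly convex.

(2) By (1), the $m$ guards of round $R$ fill position $R$ on all machines. Then the guards of round $R-1$ fill position $R-1$, and so on down to round $h+1$.

(3) Let $L_\mu$ be the total surplus on machine $\mu$. By (2), every guard on machine $\mu$ has offset $L_\mu$.

By (2) and (3.1), the ordinary jobs have total tardiness at least $K_0B-\sum_{j\text{ ordinary}}e_j$. If each of the $G$ guard rounds contained a tardy guard, the total tardiness would be at least
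$$K_0B-\sum_{j\text{ ordinary}}e_j+G=K_0B+FQ+hW^3+1>K .$$
Hence, in some round, no guard is tardy. Number the machines so that machine $\mu$ runs the guard of this round that was created for $D_\mu$. Then $L_\mu\le D_\mu$ for all $\mu$. Since $\sum_\mu L_\mu=\sum_\mu D_\mu$, all these inequalities are tight. ∎

We can now show that the two instances are equivalent.

**Lemma 3.6.** *The items can be partitioned into triples of total size $V$ if and only if the jobs of Construction 3.2 have a schedule of total tardiness at most $K$.*

*Proof.* (⇒) List the items as $i_1,\dots,i_s$, one triple after another. Schedule the ordinary jobs as follows.

- Machine 1 runs the copies $(i_1,1),\dots,(i_s,s)$ and then the spacers in order of their rounds.
- Machine 2 runs $s$ blanks and then the other $s(s-1)$ copies, by non-decreasing item size.
- Every further machine runs $h$ blanks.

Afterwards, machine $\mu$ runs the guards created for $D_\mu$, in order of their rounds.

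On machine 1, the four digit sums are $kV$, $\sum_ig_i$, $\sum_{b=1}^kbV=V\tau(k)$, and $\tau(h)$. So its total surplus is $D_1$. It follows that each machine $\mu$ has total surplus $D_\mu$, and no guard is tardy.

Every job on machine 1 has $\pi_j=\rho_j$. By Lemma 3.4(3), the copy in position $r$ has offset less than $b_rVQ+W^3$, and each spacer has offset less than $kVQ+W^3$. Hence, no job on machine 1 is tardy.

Each ordinary job on another machine has $\pi_j>\rho_j$. As $B\ge e_j$, its tardiness equals the right-hand side of (3.1). Over these jobs, the differences $\pi_j-\rho_j$ sum to $K_0$, and the allowances sum to $E$. Only jobs on machine 2 among them have non-zero offsets. That machine holds $(s-1)u_v$ copies of size at least $v$. By Lemmas 2.1 and 3.4(3), the offsets of its $h$ ordinary jobs sum to at most $FQ+hW^3$. The total tardiness is therefore at most $K$.

(⇐) Take a schedule of total tardiness at most $K$, and number the machines as in Lemma 3.5(3). By Lemma 3.4(3), the digit sums of the ordinary jobs on machine 1 are the digits of $D_1$.

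*Step 1: The jobs on machine 1.* The lowest digit of an ordinary job is its round. Thus, the rounds of the $h$ ordinary jobs on machine 1 sum to $\tau(h)$, and so do their positions. Since $\pi_j\ge\rho_j$, each of them has $\pi_j=\rho_j$.

Hence, each position $r\in[s]$ of machine 1 holds some copy $(i_r,r)$, and positions $s+1,\dots,h$ hold the spacers. Machines $3,\dots,m$ have surplus zero, so all other copies are on machine 2. Write $x_r:=a_{i_r}$. The three upper digits give
$$\sum_{r=1}^sx_r=kV,\qquad \sum_{r=1}^sg_{i_r}=\sum_{i=1}^sg_i,\qquad \sum_{r=1}^sb_rx_r=V\tau(k). \tag{3.2}$$

*Step 2: The sequence $x_1,\dots,x_s$ is a permutation of $a_1,\dots,a_s$.* For $v\in[V]$, let
$$z_v:=u_v-|\{r\in[s]\mid x_r\ge v\}| .$$
By the definition of $g_i$ and the first two equations in (3.2),
$$\sum_vz_v=\sum_ia_i-\sum_rx_r=0,\qquad \sum_vu_vz_v=\sum_ig_i-\sum_rg_{i_r}=0. \tag{3.3}$$
There are $su_v$ copies of size at least $v$, of which machine 2 holds $(s-1)u_v+z_v$. From $\tau(y+z)=\tau(y)+yz+z/2+z^2/2$ and (3.3), we get
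$$\sum_v\tau\bigl((s-1)u_v+z_v\bigr)=F+Z,\qquad\text{where } Z:=\frac12\sum_vz_v^2 .$$
In particular, $Z$ is a non-negative integer. Applying Lemma 2.1 to the top digits shows that the offsets of the ordinary jobs on machine 2 sum to at least $(F+Z)Q$.

Now consider all ordinary jobs outside machine 1. Their differences $\pi_j-\rho_j$ sum to $K_0$, because all other jobs have $\pi_j=\rho_j$. They consist of blanks and of $s-1$ copies from each round in $[s]$, so their allowances sum to $E$. By (3.1), their total tardiness is at least $K_0B+(F+Z)Q-E$.

Let $T^*$ be the total tardiness on machine 1. Comparing with $K$ yields
$$T^*+ZQ\le hW^3. \tag{3.4}$$
Since $Q>hW^3$, we have $Z=0$. So $z_v=0$ for all $v$, that is, every size occurs equally often in the two sequences.

*Step 3: Every bin is filled exactly.* For $b\in[k]$, let $X_b:=x_1+\dots+x_{3b}$. If $X_b\ge bV+1$, then the job in position $3b$ of machine 1 has tardiness at least
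$$(bV+1)Q-(bVQ+W^3)=(h+1)W^3,$$
contradicting (3.4). Hence, $X_b\le bV$ for all $b$. On the other hand, the first and third equations in (3.2) give
$$\sum_{b=1}^kX_b=\sum_{r=1}^s(k+1-b_r)x_r=(k+1)kV-V\tau(k)=\sum_{b=1}^kbV .$$
Therefore, $X_b=bV$ for all $b$, and each triple $x_{3b-2},x_{3b-1},x_{3b}$ sums to $V$. By Step 2, this yields the required partition of the items. ∎

*Proof (of Theorem 3.1).* 3-Partition is NP-hard even when $V$ is polynomially bounded in $s$. On such instances, Construction 3.2 is a polynomial-time many-one reduction by Lemmas 3.4(2) and 3.6. By Lemma 3.4, its output has polynomially bounded numbers and spread at most $1+n^{-c}$. ∎

## 4 An algorithm for bounded total tardiness

In Construction 3.2, many jobs of different lengths are overdue at the same time, and the threshold $K$ is large. The following theorem shows that strong NP-hardness needs a large threshold, unless P = NP.

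**Theorem 4.1.** *$m$-Machine Total Tardiness is solvable in $2^{O((mK)^{1/3})}\cdot P^{O(m)}$ time.*

We follow the two steps that van Bevern et al (2017) use for bounded slack: we bound what must be remembered at any time, and then sweep over time. Call job $j$ *overdue* at time $t$ if $d_j\le t<C_j$. Let $\mathcal F$ be the family of multisets over $[P]$ from which one can delete at most $m$ elements so that
$$\sum_{v\ge1}N_v^2\le2mK, \tag{4.1}$$
where $N_v$ counts the remaining elements that are at least $v$.

**Lemma 4.2.** *In a schedule of total tardiness at most $K$, the processing times of the jobs overdue at any time $t$ form a multiset in $\mathcal F$.*

*Proof.* On each machine that has overdue jobs, delete the first of them. The remaining overdue jobs start after $t$ and are due by $t$. So the tardiness of each is at least its own processing time plus that of the remaining overdue jobs before it on its machine.

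Let $N_{\mu,v}$ count the remaining overdue jobs on machine $\mu$ of length at least $v$. By Lemma 2.1 and the Cauchy–Schwarz inequality,
$$K\ge\sum_v\sum_\mu\frac{N_{\mu,v}^2}{2}\ge\sum_v\frac{N_v^2}{2m}. \qquad ∎$$

Bounding $|\mathcal F|$ amounts to counting partitions into squares, whose growth is classical (Hardy and Ramanujan 1918). We include the short estimate that we need.

**Lemma 4.3.** *$|\mathcal F|\le(P+1)^m\cdot e^{4(2mK)^{1/3}}$.*

*Proof.* There are at most $(P+1)^m$ choices for the deleted elements. The rest is determined by the non-increasing sequence $(N_v)_v$, and hence by how often each integer $y\ge1$ occurs in this sequence.

Let $X:=2mK$. For $X=0$, there is only one sequence. Otherwise, for each $\theta>0$, the number of sequences satisfying (4.1) is at most $e^{\theta X}\prod_{y\ge1}(1-e^{-\theta y^2})^{-1}$. The natural logarithm of the product is
$$\sum_{l\ge1}\frac1l\sum_{y\ge1}e^{-\theta ly^2}\le\sum_{l\ge1}\frac1l\int_0^\infty e^{-\theta ly^2}\,dy\le\theta^{-1/2}\sum_{l\ge1}l^{-3/2}\le3\theta^{-1/2}.$$
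Choosing $\theta:=X^{-2/3}$ gives the bound. ∎

**Algorithm 4.4.** Let $A_t$ be the multiset of processing times of the jobs with due date $t$. We fill a table $\mathcal T[t,M,\vec\ell\,]$ for $t\in\{-1,\dots,P\}$, $M\in\mathcal F$, and $\vec\ell\in\{0,\dots,P\}^m$. Here, $M$ lists the lengths of the jobs with $d_j\le t<\delta_j$ in a plan, and $\ell_\mu$ is the total length of the jobs on machine $\mu$ with $\delta_j\le t$.

Set $\mathcal T[-1,\emptyset,\vec0\,]:=0$, and set all other entries for $t=-1$ to $\infty$. For $t\ge0$, an entry is $\infty$ if $\ell_\mu>t$ for some $\mu$. Otherwise,
$$\mathcal T[t,M,\vec\ell\,]:=|M|+\min\ \mathcal T[t-1,M',\vec\ell\,'],$$
where the minimum ranges over all $M'\in\mathcal F$ and $\vec\ell\,'$ such that

1. $M$ is contained in the multiset sum $M'+A_t$, and
2. $(M'+A_t)-M$ can be split into $m$ parts with sums $\ell_1-\ell_1',\dots,\ell_m-\ell_m'$.

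An empty minimum is $\infty$. Accept if and only if $\mathcal T[P,\emptyset,\vec\ell\,]\le K$ for some $\vec\ell$. ∎

*Proof (of Theorem 4.1).* The cost of a plan equals $\sum_{t}|\{j\mid d_j\le t<\delta_j\}|$.

Suppose that there is a schedule of total tardiness at most $K$. Its plan from Lemma 2.2 has all deadlines at most $P$, and the jobs with $d_j\le t<\delta_j$ are exactly those overdue at $t$. By Lemma 4.2, the plan defines a sequence of valid transitions of total value at most $K$. So the algorithm accepts.

Conversely, follow a sequence of transitions that leads to an accepting entry, while maintaining a pool of jobs. At step $t$, add the jobs due at $t$ to the pool. Then remove any jobs whose lengths form $(M'+A_t)-M$, give them deadline $t$, and distribute them over the machines according to condition 2. The result is a feasible plan of cost at most $K$, and Lemma 2.2 turns it into a schedule.

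For the running time, the sequences $(N_v)_v$ satisfying (4.1) can be listed by backtracking, with $\operatorname{poly}(P,m)$ time per sequence. Hence, by Lemma 4.3, the table can be set up in $2^{O((mK)^{1/3})}\cdot P^{O(m)}$ time. For each pair of entries, condition 2 is tested in $P^{O(m)}$ time by the usual dynamic program over load vectors. ∎

## 5 An approximation scheme for bounded processing times

If numbers are encoded in binary and $m\ge2$, then no approximation factor is achievable in polynomial time unless P = NP, because testing for total tardiness zero is NP-hard. For polynomially bounded numbers, as in Theorem 3.1, the situation is different.

**Theorem 5.1.** *For $\varepsilon\in(0,1]$, a schedule of total tardiness at most $1+\varepsilon$ times the optimum is computable in $P^{O(m\log P/\varepsilon)}$ time.*

Thus, Theorem 3.1 cannot be strengthened to strong NP-hardness of approximation within a constant factor, unless all problems in NP are solvable in quasi-polynomial time.

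The proof uses the standard device of rounding to nested grids. For $t\in\mathbb N$, let $\Lambda_t$ be the set of integers $\delta\ge t$ for which some power of two $\gamma\in[P]$ divides $\delta$ and satisfies $\delta-t\le4\gamma/\varepsilon$. Directly from this definition,
$$t\in\Lambda_t,\qquad|\Lambda_t|\le(4/\varepsilon+1)(\log_2P+1), \tag{5.1}$$
$$\delta\in\Lambda_t\ \text{ and }\ t\le t'\le\delta\quad\text{imply}\quad\delta\in\Lambda_{t'}. \tag{5.2}$$
Call a plan *rounded* if $\delta_j\in\Lambda_{d_j}$ for all $j$.

**Lemma 5.2.** *Some feasible rounded plan has cost at most $1+\varepsilon$ times the minimum total tardiness.*

*Proof.* Take the plan of an optimal schedule from Lemma 2.2. Jobs with $T_j=0$ keep their deadline $d_j\in\Lambda_{d_j}$.

If $T_j>0$, let $\gamma$ be the largest power of two with $\gamma\le\max\{1,\varepsilon T_j\}$, and round $\delta_j=C_j$ up to a multiple of $\gamma$. This adds at most $\gamma-1\le\varepsilon T_j$ to the cost. Since $\gamma>\varepsilon T_j/2$, the new deadline satisfies $\delta_j-d_j\le2T_j\le4\gamma/\varepsilon$, so it lies in $\Lambda_{d_j}$. Raising deadlines preserves feasibility. ∎

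*Proof (of Theorem 5.1).* By Lemmas 2.2 and 5.2, it suffices to find a cheapest feasible rounded plan. Sort the jobs so that $d_1\le\dots\le d_n$.

Consider a feasible rounded plan for the jobs $1,\dots,j$. Let $f_\mu(t)$ be the total length of its jobs on machine $\mu$ with deadline at most $t$. Its *profile* consists of the functions $f_1,\dots,f_m$ restricted to $t\ge d_j$. By (5.2), all of its deadlines that are at least $d_j$ lie in $\Lambda_{d_j}$. By (5.1), the profile is therefore determined by its values on $\Lambda_{d_j}$, and there are $P^{O(m\log P/\varepsilon)}$ profiles.

Giving job $j+1$ machine $\mu$ and deadline $\delta\in\Lambda_{d_{j+1}}$ changes only the values $f_\mu(t)$ with $t\ge\delta$, and $\delta\ge d_j$. So the old profile and the pair $(\mu,\delta)$ determine both the new profile and whether the extended plan is feasible. Starting from the empty plan, we keep one cheapest feasible plan per profile for $j=1,\dots,n$, and return the cheapest plan for $j=n$. ∎

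## 6 Conclusion

Total tardiness can be minimized in pseudo-polynomial time on one machine, but not on two unless P = NP. This completes the classification in Table 1. The proof combines an exactly prescribed machine load, whose digits impose linear equations on the assignment of jobs, with a convex cost. Lemmas 3.4(3) and 3.5 use little of the specific problem and may help with other weakly NP-hard problems on few machines.

Our algorithms suggest two questions. Is the exponent $K^{1/3}$ in Theorem 4.1 optimal under the Exponential Time Hypothesis? And can the factor $\log P$ be removed from the exponent in Theorem 5.1, giving a pseudo-polynomial approximation scheme?
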